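\documentclass[a4paper,12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hb}{\bar h}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf Large solutions of the viscous rotating shallow water equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional viscous rotating shallow water system with surface tension, for data of arbitrary size and without symmetry. Every datum of finite energy whose height is bounded above and away from zero generates a unique solution, which is smooth for positive times and can break down only by drying. We rule out drying under an explicit condition on the energy and the minimal initial height. This gives global smooth solutions for arbitrarily large $L^2$ velocities when the layer is deep enough. If the capillary coefficient is suitably increased below an arbitrarily small height, then all smooth data with positive height generate global smooth solutions. The last result extends to a general class of viscosities, with no algebraic relation between the coefficients.
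\end{abstract}

\section{Introduction}

A thin layer of incompressible fluid in a rotating frame is described by its height $h(t,x)$ and its vertically averaged velocity $u(t,x)$, where $x\in\R^2$. When viscosity and surface tension are kept, the equations belong to the Navier--Stokes--Korteweg family
\begin{equation}\label{gen}
\left\{\begin{aligned}
&h_t+\dv(hu)=0,\\
&(hu)_t+\dv(hu\otimes u)+gh\nabla h+f(hu)^\perp\\
&\qquad=\dv\mathbb S+h\nabla\Big(\kappa(h)\Delta h+\tfrac12\kappa'(h)|\nabla h|^2\Big),
\end{aligned}\right.
\end{equation}
with $\mathbb S=2\xi(h)D(u)+\lambda(h)(\dv u)I$. Here $D(u)$ is the symmetric gradient, $u^\perp=(-u_2,u_1)$, $g>0$ is gravity and $f\in\R$ is the Coriolis frequency. The height tends to a constant $\hb>0$ at infinity. The energy
\[
E(t)=\frac12\int_{\R^2}\Big(h|u|^2+g(h-\hb)^2+\kappa(h)|\nabla h|^2\Big)dx
\]
of a smooth solution satisfies
\begin{equation}\label{energy}
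E(t)+\int_0^t\!\!\int_{\R^2}\mathbb S:\nabla u\,dx\,ds=E(0).
\end{equation}
Marche \cite{Mar07}, following Gerbeau and Perthame \cite{GP01}, derived from the free surface Navier--Stokes equations the coefficients $\xi=\mu h$, $\lambda=2\mu h$ and $\kappa=\beta$, with constants $\mu,\beta>0$. Put $S(u)=2D(u)+2(\dv u)I$ and $L=\Delta+3\nabla\dv$. After division by $h$, the system becomes
\begin{equation}\label{sw}
\left\{\begin{aligned}
&h_t+\dv(hu)=0,\\
&u_t+u\cdot\nabla u+fu^\perp=\mu Lu+\mu S(u)\nabla\log h+\nabla(\beta\Delta h-gh),\\
&(h,u)|_{t=0}=(h_0,u_0).
\end{aligned}\right.
\end{equation}

Solutions near the state of rest are well understood. For shallow water models without surface tension we refer to \cite{Klo85,Sun98,WX05,CMZ08}, and for Korteweg fluids to Danchin and Desjardins \cite{DD01}. Hao, Hsiao and Li \cite{HHL09} solved \eqref{sw} globally when $h_0-\hb$ is small in $\dot B^0_{2,1}\cap\dot B^{1+\varepsilon}_{2,1}$ and $u_0$ is small in $\dot B^0_{2,1}\cap\dot B^\varepsilon_{2,1}$.

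Recent results on large smooth solutions use either symmetry or a special structure of the coefficients. Without surface tension, radial flows with $\xi=\mu h$ and $\lambda=0$ were treated by Huang, Meng and Zhang \cite{HMZ25} and by Chen, Zhang and Zhu \cite{CZZ25}. Swirl was added by Huang, Lei and Meng \cite{HLM26}, and Li \cite{Li26} covered radial flows with Marche's viscosities. Without symmetry, global regularity was proved in \cite{HMZ26,GHMZ26} for Korteweg systems whose viscosities obey the Bresch--Desjardins relation \cite{BD03} and whose capillary coefficient is tied to them. System \eqref{sw} has neither property. Even for small energy there is an obstacle, met in \cite{DD01}: the energy controls $h-\hb$ in $H^1(\R^2)$, which gives no lower bound on $h$. Haspot \cite{Has11} got around it, for weak solutions of small energy, by a special choice of $\kappa$.

In this paper we drop both smallness and symmetry, and we work at the regularity of the energy. Let $\X_T$ be the set of pairs $(h,u)$ such that $h>0$ and
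\begin{gather*}
h-\hb\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad h,\ 1/h\in L^\infty((0,T)\times\R^2),\\
u\in C([0,T];L^2)\cap L^2(0,T;H^1).
\end{gather*}
Every term of \eqref{sw} is a distribution for such pairs. We call a solution \emph{smooth} on a time interval if $h>0$ and $(h-\hb,u)$ is $C^\infty$ in time with values in $H^\infty=\bigcap_kH^k$. Our first theorem shows that drying is the only possible singularity.

\begin{theorem}\label{thm1}
Assume that
\begin{equation}\label{data}
h_0-\hb\in H^1\cap L^\infty,\qquad a:=\operatorname*{ess\,inf}h_0>0,\qquad u_0\in L^2.
\end{equation}
Then there are $T^*\in(0,\infty]$ and a solution $(h,u)$ of \eqref{sw}, belonging to $\X_T$ for all $T<T^*$, with the following properties.

{\rm(i)} It is smooth on $(0,T^*)$ and satisfies \eqref{energy}. If \eqref{sw} has a solution in $\X_T$ with the same data, then $T<T^*$ and that solution is $(h,u)$.

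{\rm(ii)} If $\inf_{(0,T^*)\times\R^2}h>0$, then $T^*=\infty$ and
\[
\|h(t)-\hb\|_{L^\infty}+\|\nabla h(t)\|_{H^1}+\|\nabla u(t)\|_{L^2}\to0\quad\text{as }t\to\infty.
\]

{\rm(iii)} If $T^*<\infty$, then for $t$ close to $T^*$,
\[
\inf_{(0,t]\times\R^2}h\le C\,|\log(T^*-t)|^{-1/4}.
\]
\end{theorem}

No upper bound on $h$ and no bound on $u$ is assumed in (ii). The second theorem excludes drying. With $E_0=E(0)$ and $a$ as in \eqref{data}, define the Weber, Reynolds and Laplace numbers
\[
\mathrm{We}=\frac{E_0}{\beta a^2},\qquad \mathrm{Re}^2=\frac{E_0}{\mu^2a},\qquad \mathrm{La}=\frac{\beta a}{\mu^2}.
\]

\begin{theorem}\label{thm2}
There is an absolute constant $c_0>0$ with the following property. If the data satisfy \eqref{data} and
\begin{equation}\label{cond}
\mathrm{We}\,\Big[1+\mathrm{Re}^4+|\log\mathrm{La}|+\log\Big(1+\frac{\beta f^2}{g^2a}\Big)\Big]\le c_0,
\end{equation}
then $T^*=\infty$ and $h\ge a/2$ for all times.
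\end{theorem}

For fixed $a$ and fixed parameters, \eqref{cond} holds for all data of small energy, however large $\sup h_0$ and the higher norms may be. It also admits large data. Fix any $\zeta_0\in H^1\cap L^\infty$ and any $u_0\in L^2$, and let $h_0=\hb+\zeta_0$. As $\hb\to\infty$, the left side of \eqref{cond} is $O(\hb^{-1}\log\hb)$. The solution is therefore global and smooth once $\hb$ exceeds an explicit function of the norms of $\zeta_0$ and $u_0$. The closest earlier results of this kind come from the low Mach number limit \cite{Dan02}, and they require Besov regularity of the data.

The third theorem has no condition on the size of the data. Let $\varrho(h)$ denote one of the two functions $1+h^{-1}$ and $h+h^{-1}$. Assume that $\xi,\lambda,\kappa$ are smooth on $(0,\infty)$ and that, for some $m_0\ge0$, $N>0$ and $C\ge1$,
\begin{equation}\label{hyp}
\begin{gathered}
\min(\xi,\xi+\lambda)\ge C^{-1}h\varrho^{-m_0},\qquad |\xi|+|\lambda|+h|\xi'|+h|\lambda'|\le Ch\varrho^{m_0},\\
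C^{-1}\varrho^N\le\kappa\le C\varrho^N,\qquad h|\kappa'|\le C\kappa.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm3}
There is $N_0$, depending only on $m_0$, such that the following holds if \eqref{hyp} is satisfied with $N\ge N_0$. For all $h_0>0$ and $u_0$ with $(h_0-\hb,u_0)\in H^\infty$, system \eqref{gen} has a unique smooth solution on $[0,\infty)$.
\end{theorem}

With $\varrho=1+h^{-1}$, this covers Marche's viscosities and a coefficient $\kappa$ equal to $\beta$ for $h\ge h_*$, where $h_*>0$ is as small as we wish. Thus \eqref{sw} becomes globally regular for all smooth data after a change that acts only below the height $h_*$. With $\varrho=h+h^{-1}$, it covers constant viscosities and $\kappa=h^N+h^{-N}$. We know of no earlier global regularity theorem for large non-symmetric data in either case. We do not decide whether drying actually occurs for \eqref{sw}. Global regularity of the unmodified system for \emph{all} data therefore remains open.

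The proofs rest on a second order estimate that closes with the energy dissipation alone, as for the incompressible equations in two dimensions, and that does not involve $\sup h$. To bound $h$ from below we compare it with its average at the parabolic scale. The mass equation controls the average, and the second order estimate controls the remainder up to a logarithm. Several tools are borrowed. Adding a small cross term to an energy goes back to Matsumura and Nishida \cite{MN80}, and testing with $\nabla h$ is used in \cite{DD01,Has11}. The logarithmic inequality is that of Brezis and Gallou\"et \cite{BG80}. Letting $\kappa$ guard against vacuum is an idea of \cite{Has11}. Closing a density bound against the logarithm of a higher norm is familiar from the Vaigant--Kazhikhov model \cite{HL16}.

Section 2 collects some inequalities and the local theory of smooth solutions. Section 3 contains the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5.

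\section{Preliminaries}

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $\int$ for the integral over $\R^2$, and $D_t=\partial_t+u\cdot\nabla$. Repeated indices are summed. We use freely that $\|\nabla^2\varphi\|=\|\Delta\varphi\|$ and $\|\nabla u\|^2\le2\|D(u)\|^2$, as well as Ladyzhenskaya's inequality
\begin{equation}\label{lad}
\|\varphi\|_{L^4}^2\le C\|\varphi\|\,\|\nabla\varphi\|.
\end{equation}
Integration by parts gives
\[
\int w(\partial_j\varphi\,\partial_k\psi-\partial_k\varphi\,\partial_j\psi)=\int\varphi(\partial_kw\,\partial_j\psi-\partial_jw\,\partial_k\psi).
\]
Taking for $\varphi$ the first derivatives of $u$, we obtain, for any smooth weight $w$,
\begin{equation}\label{null}
\begin{aligned}
\Big|\int w\big(|\Delta u|^2-|\nabla^2u|^2\big)\Big|&\le C\int|\nabla w||\nabla u||\nabla^2u|,\\
\Big|\int w(\Delta u-\nabla\dv u)\cdot\nabla\psi\Big|&\le C\int|\nabla w||\nabla u||\nabla\psi|.
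\end{aligned}
\end{equation}

For $\alpha>0$, the pair $(\alpha^{-1}h,\mu^{-1}u)(t/\mu,x)$ solves \eqref{sw} with the parameters and the energy changed according to
\begin{equation}\label{scale}
(\mu,\beta,g,f,\hb,E)\longmapsto\Big(1,\frac{\beta\alpha}{\mu^2},\frac{g\alpha}{\mu^2},\frac f\mu,\frac{\hb}\alpha,\frac E{\alpha\mu^2}\Big).
\end{equation}
We may therefore take $\mu=1$, and turn any positive lower bound on $h$ into $h\ge1$.

Fix $\chi=\chi_0^2$ with $\chi_0\in C_c^\infty(\R^2)$ and $\int\chi=1$, and put $\chi_\ell=\ell^{-2}\chi(\cdot/\ell)$.

\begin{lemma}\label{lem.av}
{\rm(a)} For $\varphi\in H^2$, $\ell>0$ and $\Lambda\ge1$,
\begin{equation}\label{bg}
\|\varphi-\chi_\ell*\varphi\|_{L^\infty}\le C\|\nabla\varphi\|\log^{1/2}(e\Lambda)+C\Lambda^{-1}\ell\|\Delta\varphi\|.
\end{equation}

{\rm(b)} If $(h,u)\in\X_T$ solves the mass equation and $\int h|u|^2\le2E$ on $[0,T]$, then
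\begin{equation}\label{av}
\big\|\sqrt{\chi_\ell*h(t)}-\sqrt{\chi_\ell*h(0)}\big\|_{L^\infty}\le Ct\ell^{-2}E^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{bg} is at most $C\int\min(1,\ell|\eta|)|\hat\varphi(\eta)|\,d\eta$. Split this integral at $|\eta|=\Lambda/\ell$ and apply the Cauchy--Schwarz inequality to each part. For (b), note that $|\nabla\chi_\ell|\le C\ell^{-2}\chi_\ell^{1/2}$. Hence
\[
|\partial_t(\chi_\ell*h)|\le|\nabla\chi_\ell|*(h|u|)\le C\ell^{-2}(\chi_\ell*h)^{1/2}E^{1/2}.\qedhere
\]
\end{proof}

We recall two standard facts about second order systems $V_t=\mathcal AV+F$ on $\R^2$ that are parabolic in the sense of Petrowsky. This means that the eigenvalues of the principal symbol have real part at most $-c|\eta|^2$. First, suppose that the coefficients are bounded and uniformly continuous, $V(0)=0$ and $1<q<\infty$. Then $V$, $V_t$ and $\nabla^2V$ are bounded in $L^q((0,T)\times\R^2)$ by $C\|F\|_{L^q}$. Second, quasilinear systems of this type with smooth coefficients have unique local solutions for $H^\infty$ data, and the lifespan is bounded below in terms of a fixed Sobolev norm. See \cite[Chapter VII]{LSU}, \cite{DHP07} and \cite[Chapter 15]{Tay}.

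\begin{lemma}\label{lem.loc}
Let $\xi,\lambda,\kappa$ be smooth, with $\xi$, $2\xi+\lambda$ and $\kappa$ positive. For $h_0>0$ and $(h_0-\hb,u_0)\in H^\infty$, system \eqref{gen} has a unique maximal smooth solution. Suppose that a smooth solution satisfies
\[
h\ge M^{-1},\qquad\|h-\hb\|_{H^2}+\|u\|_{H^1}\le M
\]
on a bounded interval $[t_0,T)$, and let $t_0<t_1<T$. Then its $H^k$ norms are bounded on $[t_1,T)$ in terms of $k$, $M$, $t_1-t_0$, $T$ and the coefficients, and it extends smoothly beyond $T$.
\end{lemma}

\begin{proof}
Put $p=\nabla h$ and $V=(p,u)$. Since $\Delta p=\nabla\dv p$, the equations give
\begin{align*}
h_t&=\Delta h-\dv p-h\dv u-u\cdot p,\\
p_t&=\Delta p-\nabla\dv p-h\nabla\dv u-p\dv u-\nabla(u\cdot p),\\
u_t&=h^{-1}\big(\xi\Delta u+(\xi+\lambda)\nabla\dv u\big)+\kappa\nabla\dv p+\mathcal N.
\end{align*}
Here $\mathcal N$ is a sum of terms of the types $V$, $V\nabla V$ and $V^3$, with coefficients that are smooth functions of $h$. On the components of $(\hat p,\hat u)$ parallel to $\eta$, the principal symbol is
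\[
|\eta|^2\begin{pmatrix}0&h\\-\kappa&-(2\xi+\lambda)/h\end{pmatrix},
\]
which has negative trace and positive determinant. Its other eigenvalues are $-|\eta|^2$ and $-|\eta|^2\xi/h$. The system is thus parabolic, and it has a unique local solution when $p$ is treated as an independent unknown. The difference $e=p-\nabla h$ solves $e_t=\Delta e-e\dv u$ with zero data, so it vanishes.

Under the stated bounds, $h_t$ is bounded in $L^2$ and $h-\hb$ in $H^2$. Hence $h$ is H\"older continuous in $(t,x)$. Also $V$ is bounded in $L^q$ for all $2\le q<\infty$, and
\[
\||V||\nabla V|\|_{L^q}\le C\|\nabla V\|_{L^{2q}}\le\varepsilon\|\nabla^2V\|_{L^q}+C_\varepsilon .
\]
We apply the $L^q$ estimate to $V$ multiplied by a cut-off function in time. It bounds $V_t$ and $\nabla^2V$ in $L^q$ away from $t_0$, for all such $q$. In particular $V$ and $\nabla V$ are bounded. Differentiating in $x$ and repeating the argument, we bound all derivatives.
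\end{proof}

\section{A priori estimates}

In this section $\mu=1$, and $C,c$ denote positive absolute constants. We set
\begin{gather*}
b=\min(1,\beta),\qquad\D=\|\nabla u\|^2,\qquad Q=\int|\nabla h|^2|\nabla u|^2,\\
Y=\int\big(h|\nabla u|^2+\beta|\Delta h|^2+g|\nabla h|^2\big),\\
Z_1=\int h|\nabla^2u|^2,\qquad Z_2=\beta\|\nabla\Delta h\|^2+g\|\Delta h\|^2 .
\end{gather*}

\begin{proposition}\label{prop}
Let $(h,u)$ be a smooth solution of \eqref{sw} on $(0,T)$, with $h\ge1$ and with energy at most $E$. There is a function $\widetilde Y$, with $Y/2\le\widetilde Y\le2Y$, such that
\begin{equation}\label{main}
\ddt\widetilde Y+c(Z_1+Q+bZ_2)\le C\Big(\frac1b+\frac E{b^2}\Big)\D\widetilde Y+C\frac{f^2}g\D .
\end{equation}
Moreover, for $0<t<T$,
\begin{equation}\label{smooth}
Y(t)\le Ce^{CE^2/b^2}\Big(\frac E{bt}+\frac{f^2}g\int_0^t\D\,ds\Big).
\end{equation}
\end{proposition}

The proof occupies the rest of this section. Since $h\ge1$, identity \eqref{energy} gives
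\[
\int_0^T\D\,dt\le E,\qquad\|u\|^2\le2E,\qquad\beta\|\nabla h\|^2+g\|h-\hb\|^2\le2E.
\]
Together with \eqref{lad}, this yields
\begin{equation}\label{Q}
Q\le C\|\nabla h\|\|\Delta h\|\|\nabla u\|\|\nabla^2u\|\le C\beta^{-1}(E\D YZ_1)^{1/2}.
\end{equation}

\subsection{The second order energy}

Let $\pi=\beta\Delta h-gh$. By the mass equation,
\begin{equation}\label{kin}
\frac12\ddt\int h|\nabla u|^2=\int h\nabla u:\nabla D_tu-\int h\,\partial_ku_i\,\partial_ku_j\,\partial_ju_i .
\end{equation}
We substitute the equation for $D_tu$. The Coriolis term drops out, since $\partial_ku\cdot\partial_ku^\perp=0$. By \eqref{null} with $w=h$ and $\psi=\dv u$, the viscous terms contribute
\[
-\int\big(h\Delta u+(\nabla h\cdot\nabla)u\big)\cdot\big(Lu+S(u)\nabla\log h\big)\le-Z_1+C(QZ_1)^{1/2}+CQ.
\]
The term $\nabla\pi$ contributes $\int h\,\partial_ku_i\,\partial_i\partial_k\pi$. On the other hand,
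\[
\frac12\ddt\int\big(\beta|\Delta h|^2+g|\nabla h|^2\big)=\int h_t\Delta\pi=-\int\partial_k(hu_i)\,\partial_i\partial_k\pi .
\]
The sum of these two expressions is
\[
-\int u_i\,\partial_kh\,\partial_i\partial_k\pi=\beta\int\partial_ku_i\,\partial_kh\,\partial_i\Delta h-\frac12\int\dv u\,\big(\beta|\Delta h|^2+g|\nabla h|^2\big).
\]
By \eqref{lad}, it is at most $(\beta QZ_2)^{1/2}+C(\D YZ_2)^{1/2}$. For the last term of \eqref{kin} we apply \eqref{lad} to $\sqrt h\,\nabla u$:
\begin{equation}\label{cubic}
\int h|\nabla u|^3\le\D^{1/2}\|\sqrt h\,\nabla u\|_{L^4}^2\le C\big(\D Y(Z_1+Q)\big)^{1/2}.
\end{equation}
Note that $\beta/b\ge1$. Young's inequality now gives, for any $\varepsilon\in(0,1)$,
\begin{equation}\label{first}
\ddt Y+\frac32Z_1\le\frac{\varepsilon b}4Z_2+C_\varepsilon\Big(\frac\beta bQ+\frac1b\D Y\Big).
\end{equation}

\subsection{The dissipation of the height}

Let $X=\int\partial_ku_i\,\partial_i\partial_kh$. Then $b|X|\le b\,\D^{1/2}\|\Delta h\|\le Y/2$, and
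\begin{align*}
\ddt X&=-\int u_t\cdot\nabla\Delta h-\int\Delta u\cdot\nabla h_t\\
&=-\int D_tu\cdot\nabla\Delta h+\int\Delta u\cdot\nabla(h\dv u)+I,
\end{align*}
where
\begin{align*}
I&=\int(u\cdot\nabla u)\cdot\nabla\Delta h+\int\Delta u\cdot\nabla(u\cdot\nabla h)\\
&=-\int\partial_k(u\cdot\nabla u_i)\,\partial_i\partial_kh-\int\partial_ku_i\,\partial_k(u\cdot\nabla\partial_ih)+\int\Delta u_i\,\partial_iu_j\,\partial_jh .
\end{align*}
The terms of $I$ in which $u$ is not differentiated add up to
\[
-\int u\cdot\nabla(\partial_ku_i\,\partial_i\partial_kh)=\int\dv u\,\partial_ku_i\,\partial_i\partial_kh.
\]
Therefore
\[
|I|\le C\int|\nabla u|^2|\nabla^2h|+C(QZ_1)^{1/2}\le C(\D YZ_1/\beta)^{1/2}+C(QZ_1)^{1/2}.
\]
Next, $|\int\Delta u\cdot\nabla(h\dv u)|\le C(Z_1+Q)$. Finally, the velocity equation gives
\begin{align*}
-\int D_tu\cdot\nabla\Delta h&=-Z_2-\int\big(Lu+S(u)\nabla\log h\big)\cdot\nabla\Delta h-f\int\dv(u^\perp)\,\Delta h\\
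&\le-\frac12Z_2+\frac C\beta(Z_1+Q)+C\frac{f^2}g\D .
\end{align*}
Adding these estimates, we obtain
\begin{equation}\label{second}
\ddt X+\frac12Z_2\le\frac Cb(Z_1+Q+\D Y)+C\frac{f^2}g\D .
\end{equation}

Put $\widetilde Y=Y+\varepsilon bX$, where $\varepsilon$ is a small absolute constant. Adding \eqref{first} and $\varepsilon b$ times \eqref{second}, we find
\[
\ddt\widetilde Y+Z_1+Q+\frac{\varepsilon b}4Z_2\le C\frac\beta bQ+\frac Cb\D Y+C\frac{f^2}g\D .
\]
By \eqref{Q}, the first term on the right is at most $\frac12Z_1+CEb^{-2}\D Y$. This proves \eqref{main}.

\subsection{The smoothing effect}

Integration by parts gives
\[
\int h|\nabla u|^2=-\int u\cdot\big(h\Delta u+(\nabla h\cdot\nabla)u\big)\le C\big(E(Z_1+Q)\big)^{1/2}
\]
and $\beta\|\Delta h\|^2+g\|\nabla h\|^2\le(2EZ_2)^{1/2}$. Hence $Z_1+Q+bZ_2\ge cb\widetilde Y^2/E$. Let $K=C(b^{-1}+Eb^{-2})$ be the coefficient in \eqref{main}, and put
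\[
y(t)=\widetilde Y(t)\,e^{-K\int_0^t\D}-C\frac{f^2}g\int_0^t\D .
\]
Then $y'\le-cb\,y_+^2/E$. So $y(t)\le E/(cbt)$, whatever the behaviour of $y$ near $t=0$. Since $K\int_0^T\D\le C(1+E^2/b^2)$, this is \eqref{smooth}. The proof of Proposition \ref{prop} is complete. \qed

\section{Existence and uniqueness}

We keep $\mu=1$. In Sections 4.1--4.4 the constants may depend on the parameters and on the data. Proposition \ref{prop} is applied after the rescaling \eqref{scale}.

We shall twice use the following linear system, in which $(h,u)\in\X_T$ solves the mass equation:
\begin{equation}\label{lin}
\left\{\begin{aligned}
&H_t+\dv(hU)=F,\\
&D_tU+fU^\perp=LU+S(U)\nabla\log h+\nabla(\beta\Delta H-gH)+G.
\end{aligned}\right.
\end{equation}
Testing the second equation with $hU$ and with $\nabla H$ gives
\begin{multline}\label{lin1}
\frac12\ddt\int\big(h|U|^2+\beta|\nabla H|^2+gH^2\big)+\int hS(U):\nabla U\\
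=\int hU\cdot G-\int(\beta\Delta H-gH)F
\end{multline}
and
\begin{multline}\label{lin2}
\ddt\int U\cdot\nabla H+\beta\|\Delta H\|^2+g\|\nabla H\|^2=-\int(H_t+4\Delta H)\dv U\\
+\int\big(S(U)\nabla\log h-u\cdot\nabla U-fU^\perp+G\big)\cdot\nabla H .
\end{multline}

These identities remain valid when $(H,U)$ has only the Sobolev regularity of $(h-\hb,u)$ in $\X_T$, with $F\in L^2_{t,x}$ and $G\in L^{4/3}_{t,x}$. Indeed, \eqref{lad} puts $u$, $\nabla h$, $U$ and $\nabla H$ in $L^4_{t,x}$. It follows that $h_t,H_t\in L^2_{t,x}$ and $U_t\in L^2_tH^{-1}+L^{4/3}_{t,x}$, while both test functions lie in $L^2_tH^1\cap L^4_{t,x}$. So the computation can be justified by mollifying in time.

\subsection{The approximate solutions}

Let $A=\operatorname{ess\,sup}h_0$. Let $(h^n,u^n)$ be the maximal smooth solution with data $\chi_{1/n}*(h_0,u_0)$. Then $a\le h^n(0)\le A$, and the initial energies converge to $E_0$. Let $t_n$ be the supremum of the times in $(0,1]$ up to which this solution exists and satisfies
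\[
a/2\le h^n\le2A.
\]
By \eqref{smooth} and Lemma \ref{lem.loc}, the solution extends beyond $t_n$. If $t_n<1$, then one of the two bounds is attained at time $t_n$.

\subsection{Uniform bounds}

We work on $[0,t_n]$ and drop the index $n$ for a moment. Apply \eqref{lin2} with $(H,U)=(h-\hb,u)$ and $F=G=0$. By \eqref{lad} and the energy bound, its right side is at most
\[
C\|\nabla u\|\big(\|\nabla u\|+\|\Delta h\|\big)+C.
\]
Hence $\Delta h$ is bounded in $L^2_{t,x}$, and $Y$ is bounded in $L^1_t$. By \eqref{smooth}, $tY$ is bounded. We multiply \eqref{main} by $t$ and integrate, and obtain
\begin{equation}\label{unif}
\sup_{0<t\le t_n}tY(t)+\int_0^{t_n}\big(Y+t\|\nabla^2u\|^2\big)dt\le C.
\end{equation}
The equations then bound $h_t$ in $L^2_{t,x}$ and $u_t$ in $L^{4/3}_tH^{-1}$.

We claim that $\inf_nt_n>0$. Suppose that $t_n\to0$ along a subsequence. The bounds on the time derivatives show that $h^n(t_n)-h_0\to0$ strongly in $L^2$ and weakly in $H^1$, and that $u^n(t_n)\rightharpoonup u_0$ in $L^2$. So $(\sqrt{h^n}u^n)(t_n)\rightharpoonup\sqrt{h_0}u_0$ in $L^2$. By \eqref{energy}, the upper limit of the energies at time $t_n$ is at most $E_0$. Weak lower semicontinuity therefore forces convergence of the norms, and
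\begin{equation}\label{strong}
h^n(t_n)-h_0\to0\quad\text{strongly in }H^1 .
\end{equation}

Fix $M\ge1$ and put $\ell_n^2=Mt_n$. Then $\ell_n\|\Delta h^n(t_n)\|\le C\sqrt M$ by \eqref{unif}. Let $\psi-\hb\in H^\infty$, so that $\psi-\chi_{\ell_n}*\psi\to0$ uniformly. Applying \eqref{bg} to $h^n(t_n)-\psi$ and using \eqref{strong}, we get
\[
\limsup_n\|h^n(t_n)-\chi_{\ell_n}*h^n(t_n)\|_{L^\infty}\le C\|\nabla(h_0-\psi)\|\log^{1/2}(e\Lambda)+\frac{C\sqrt M}\Lambda .
\]
Let $\psi\to h_0$ in $H^1$, and then $\Lambda\to\infty$. The upper limit is thus zero. By \eqref{av}, the values of $\sqrt{\chi_{\ell_n}*h^n(t_n)}$ lie within $C/M$ of $[\sqrt a,\sqrt A]$. For $M$ and $n$ large, neither of the bounds $a/2$ and $2A$ is then attained at $t_n$. This contradiction proves the claim.

\subsection{Existence of a solution}

Let $T_0=\inf_nt_n$. By the Aubin--Lions lemma, a subsequence of $(h^n,\nabla h^n,u^n)$ converges strongly in $L^2_{loc}([0,T_0]\times\R^2)$. This, together with the weak convergence of $\nabla u^n$, lets us pass to the limit in every term of \eqref{sw}. The limit $(h,u)$ takes the data $(h_0,u_0)$, obeys \eqref{unif} on $(0,T_0]$, and satisfies $a/2\le h\le2A$.

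We have $h-\hb\in L^2_tH^2$ and $h_t\in L^2_{t,x}$. We also have $u\in L^2_tH^1\cap L^4_{t,x}$, with $u_t$ in the dual space. These facts give the continuity in time, so $(h,u)\in\X_{T_0}$. By \eqref{unif} and Lemma \ref{lem.loc}, the approximations are bounded in every $H^k$ on compact subsets of $(0,T_0]$. The limit is therefore smooth there. We continue it as a maximal smooth solution on $(0,T^*)$. Identity \eqref{energy} holds between positive times, and from $t=0$ by continuity.

\subsection{Uniqueness}

Let $(h_2,u_2)$ be the solution just constructed, and let $(h_1,u_1)\in\X_T$ be any solution with the same data. The difference $(H,U)=(h_1-h_2,u_1-u_2)$ solves \eqref{lin} with $(h,u)=(h_1,u_1)$ and
\[
F=-\dv(Hu_2),\qquad G=-U\cdot\nabla u_2+S(u_2)\nabla(\log h_1-\log h_2).
\]
All norms below are taken on a short interval $(0,\tau)$. Put
\begin{align*}
N_1&=\|U\|_{L^\infty_tL^2}+\|\nabla U\|_{L^2_{t,x}}+\|H\|_{L^\infty_tH^1},\\
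N_2&=N_1+\|\Delta H\|_{L^2_{t,x}}+\|H_t\|_{L^2_{t,x}},\\
\delta&=\|(u_1,u_2,\nabla h_1,\nabla h_2)\|_{L^4_{t,x}}+\|\nabla u_2\|_{L^2_{t,x}}+\|t^{1/4}\nabla u_2\|_{L^2_tL^4}.
\end{align*}
The last norm is finite by \eqref{lad} and \eqref{unif}, so $\delta\to0$ as $\tau\to0$.

By \eqref{lad}, $\|(U,\nabla H)\|_{L^4_{t,x}}\le CN_2$. Since $H(0)=0$, we have $\|H(t)\|\le t^{1/2}N_2$, and so $\|H(t)\|_{L^4}\le Ct^{1/4}N_2$. Consequently
\[
\|H\nabla u_2\|_{L^2_{t,x}}\le C\delta N_2 .
\]
We also have $|G|\le C|\nabla u_2|\,(|U|+|\nabla H|+|H||\nabla h_2|)$. H\"older's inequality gives
\[
\|F\|_{L^2_{t,x}}+\|G\|_{L^{4/3}_{t,x}}\le C\delta N_2 .
\]
Now \eqref{lin1}, the first equation of \eqref{lin}, and \eqref{lin2} yield in turn
\begin{gather*}
N_1^2\le C\delta N_2^2,\qquad\|H_t\|_{L^2_{t,x}}\le CN_1+C\delta N_2,\\
\|\Delta H\|_{L^2_{t,x}}^2\le CN_1N_2+C\delta N_2^2 .
\end{gather*}
Thus $N_2\le C\delta^{1/4}N_2$, and $N_2=0$ for small $\tau$. The argument can be restarted at any time in $(0,T^*)$ up to which the solutions agree, because $(h_2,u_2)$ is smooth there. The two solutions therefore coincide as long as both are defined.

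\subsection{Continuation}

We finish the proof of Theorem \ref{thm1}. Suppose that $\inf h>0$ on $(0,T^*)$. By \eqref{smooth}, $Y$ is bounded away from $t=0$, and Lemma \ref{lem.loc} gives $T^*=\infty$. Applying \eqref{smooth} on $(t/2,t]$, we find
\[
Y(t)\le\frac Ct+C\int_{t/2}^t\D\,ds\longrightarrow0\quad\text{as }t\to\infty.
\]
Agmon's inequality $\|\varphi\|_{L^\infty}^2\le C\|\varphi\|\|\Delta\varphi\|$ then gives (ii). The assertion $T<T^*$ in (i) follows from (ii) and uniqueness.

Suppose now that $T^*<\infty$, and let $m(t)=\inf_{(0,t]\times\R^2}h$. By (ii), $m(t)\to0$ as $t\to T^*$. Fix $t$ close to $T^*$ and write $m=m(t)$. Let $t'\in(t,T^*)$ be the first time at which $m(t')=m/2$. We rescale with $\alpha=m/2$ in \eqref{scale}, so that the ratio $E/b$ in \eqref{smooth} is at most $Cm^{-2}$. This gives
\[
\|h-\hb\|_{H^2}+\|u\|_{H^1}+\|h_t\|\le\exp(Cm^{-4})\quad\text{on }[t,t'].
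\]
By Agmon's inequality,
\[
m/2\le\|h(t')-h(t)\|_{L^\infty}\le\exp(Cm^{-4})\,(T^*-t)^{1/2}.
\]
This proves (iii). \qed

\subsection{Global solutions}

We prove Theorem \ref{thm2}. The constants are now absolute. We may assume $E_0>0$ and $c_0\le1$. Rescale with $\alpha=a/2$, so that $\mu=1$ and $\hb\ge\operatorname{ess\,inf}h_0=2$. Let $E$ be the rescaled initial energy, and put
\[
W=\frac E\beta,\qquad\Lambda^2=e^{C_1E^2/b^2}\Big(\beta^{1/2}+\beta^{-1/2}+\frac{\beta f^2}{g^2}\Big),
\]
where $C_1$ is the constant in the exponent of \eqref{smooth}. In these variables $W=4\,\mathrm{We}$ and $E/b\le4\max(\mathrm{We},\mathrm{Re}^2)$. Hence \eqref{cond} implies
\begin{equation}\label{cond2}
W\log(e\Lambda)\le Cc_0 .
\end{equation}

Let $(0,T_1)\subset(0,T^*)$ be the maximal interval on which $h\ge1$. It is not empty, by Section 4.3. For $t\in(0,T_1)$, choose
\[
\ell^2=\min\big(\beta^{1/2}t,\ \beta/g\big).
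\]
If $\ell^2=\beta^{1/2}t$, then \eqref{av} gives $\sqrt{\chi_\ell*h(t)}\ge\sqrt2-CW^{1/2}$. If $\ell^2=\beta/g$, then the potential energy gives
\[
|\chi_\ell*h(t)-\hb|\le C\ell^{-1}(E/g)^{1/2}=CW^{1/2}.
\]
In both cases $\chi_\ell*h(t)\ge2-CW^{1/2}$.

It remains to estimate $h-\chi_\ell*h$. We have $\|\nabla h\|^2\le2W$, and \eqref{smooth} yields
\[
\ell^2\|\Delta h(t)\|^2\le\ell^2Y(t)/\beta\le CW\Lambda^2 .
\]
By \eqref{bg} and \eqref{cond2},
\[
h(t,x)\ge2-C\big(W\log(e\Lambda)\big)^{1/2}\ge\frac32
\]
if $c_0$ is small enough. Since $\inf h(t)$ is continuous for $t>0$, it follows that $T_1=T^*$. Theorem \ref{thm1}(ii) gives $T^*=\infty$. \qed

\section{Variable capillarity}

We prove Theorem \ref{thm3}. Suppose that the maximal smooth solution of Lemma \ref{lem.loc} has a finite lifespan $T^*$. Fix $T<T^*$ and put
\[
R=\sup_{[0,T]\times\R^2}\varrho(h).
\]
Then $R\ge1$ and $1/h\le R$. In this section $C$ and $c$ may depend on the data, on $T^*$ and on the coefficients, including $N$, but not on $T$. The letter $m$ denotes exponents that depend \emph{only} on $m_0$. We write $A\lesssim B$ for $A\le CR^mB$.

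Set
\[
k=\sqrt{\kappa(h)},\qquad\phi=\int_{\hb}^h\sqrt{\kappa(s)}\,ds,\qquad P=\nabla\phi=k\nabla h,
\]
and let $V=(u,P)$ and $q=|V||\nabla V|$. By \eqref{hyp},
\begin{equation}\label{coef}
c\le k\le CR^{N/2},\qquad|\nabla h|+|\nabla(hk)|+h|\nabla k|\le C|P|.
\end{equation}
The system reads
\begin{equation}\label{var}
\left\{\begin{aligned}
&\phi_t=-hk\dv u-u\cdot P,\\
&D_tu=h^{-1}\dv\mathbb S+\nabla(k\Delta\phi)-g\nabla h-fu^\perp .
\end{aligned}\right.
\end{equation}
Identity \eqref{energy} and assumption \eqref{hyp} give
\begin{equation}\label{en5}
\|P\|+\|h-\hb\|\le C,\qquad\|u\|+\int_0^T\!\!\int\big(h|D(u)|^2+|\nabla u|^2\big)\,dt\lesssim1 .
\end{equation}

\subsection{A logarithmic bound for the height}

By \eqref{en5}, the set $\{|h-\hb|\ge\hb/2\}$ has bounded measure. Hence $|\phi|\le C$ on at least half of every disc of a suitable fixed radius. Since $\|\nabla\phi\|\le C$, Poincar\'e's inequality gives $\|\chi_1*\phi\|_{L^\infty}\le C$. From \eqref{bg} with $\ell=1$ and $\Lambda=1+\|\Delta\phi\|$ we deduce
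\begin{equation}\label{logphi}
\|\phi\|_{L^\infty}^2\le C\log(e+\|\Delta\phi\|).
\end{equation}
Let $N>2$. The lower bound on $\kappa$ implies $\varrho(h)^{N/2-1}\le C(1+|\phi|)$, for either choice of $\varrho$. Therefore
\begin{equation}\label{Rlog}
R^{N-2}\le C\sup_{[0,T]}\log(e+\|\Delta\phi\|).
\end{equation}

\subsection{The first order estimate}

Testing the second equation of \eqref{var} with $P$ gives
\[
\ddt\int u\cdot P+\int k|\Delta\phi|^2+g\int k|\nabla h|^2=\int hk|\dv u|^2+I,
\]
where
\[
I=\int(u\cdot P)\dv u-\int\mathbb S:\nabla(P/h)-\int(u\cdot\nabla u+fu^\perp)\cdot P .
\]
By \eqref{hyp}, \eqref{coef}, \eqref{en5} and \eqref{lad},
\[
|I|\lesssim\|\nabla u\|\big(\|\Delta\phi\|+\|V\|_{L^4}^2\big)+1\lesssim\|\nabla u\|\big(\|\nabla u\|+\|\Delta\phi\|\big)+1 .
\]
We integrate in time and use $c\le k\le CR^{N/2}$. The result is
\begin{equation}\label{gradV}
\int_0^T\|\nabla V\|^2dt\lesssim R^{N/2}.
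\end{equation}

\subsection{The second order estimate}

No positive power of $k$ may be lost in this step. We now put
\begin{gather*}
Y=\int\big(h|\nabla u|^2+|\Delta\phi|^2\big),\qquad Z_1=\int h|\nabla^2u|^2,\qquad Z_2=\|\nabla\Delta\phi\|^2,\\
B=1+Y+\|q\|^2+\int h|\nabla u|^3+\int|\nabla V|^3 .
\end{gather*}
Let $L_hu=h^{-1}(\xi\Delta u+(\xi+\lambda)\nabla\dv u)$, so that $|L_hu|\lesssim|\nabla^2u|$. By \eqref{coef} and \eqref{var},
\begin{equation}\label{var2}
\nabla\phi_t=-hk\nabla\dv u+O(q),\qquad D_tu=L_hu+k\nabla\Delta\phi+\mathcal E,
\end{equation}
where $\sqrt h\,|\mathcal E|\lesssim q+\sqrt h\,|V|$. By \eqref{logphi}, $\|h\|_{L^\infty}\le C(1+\|\phi\|_{L^\infty})\le C(1+Y)$. Hence
\[
\|\mathcal E\|^2+\|\sqrt h\,\mathcal E\|^2\lesssim B.
\]

We start again from \eqref{kin}, whose first term on the right is
\[
-\int\big(h\Delta u+(\nabla h\cdot\nabla)u\big)\cdot D_tu .
\]
Apply \eqref{null} with the weights $\xi$, $\xi+\lambda$ and $hk$. By \eqref{hyp} and \eqref{coef},
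\begin{align*}
-\int h\Delta u\cdot L_hu&\le-cR^{-m}Z_1+CR^m\int q|\nabla^2u|,\\
-\int hk\,\Delta u\cdot\nabla\Delta\phi&\le-\int hk\,\nabla\dv u\cdot\nabla\Delta\phi+C\int q|\nabla\Delta\phi| .
\end{align*}
Moreover $|(\nabla h\cdot\nabla)u|\,k\le q$, and by \eqref{var2},
\[
\frac12\ddt\|\Delta\phi\|^2=-\int\nabla\Delta\phi\cdot\nabla\phi_t\le\int hk\,\nabla\dv u\cdot\nabla\Delta\phi+C\int q|\nabla\Delta\phi| .
\]
The two integrals with the weight $hk$ cancel, and we obtain
\begin{equation}\label{Y5}
\ddt Y+cR^{-m}Z_1\lesssim B^{1/2}(Z_1+Z_2)^{1/2}+B .
\end{equation}

As the cross term we take $X=\int k^{-1}\partial_ju_i\,\partial_i\partial_j\phi$, which satisfies $|X|\lesssim Y$. Its derivative is
\[
-\int\partial_tu_i\,\partial_j\big(k^{-1}\partial_i\partial_j\phi\big)-\int\partial_i\phi_t\,\partial_j\big(k^{-1}\partial_ju_i\big)+\int(k^{-1})_t\,\partial_ju_i\,\partial_i\partial_j\phi .
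\]
In the first integral we use
\[
\partial_j(k^{-1}\partial_i\partial_j\phi)=k^{-1}\big(\partial_i\Delta\phi+O(Rq)\big),\qquad u_t=k\nabla\Delta\phi+L_hu+\mathcal E+O(q).
\]
This term is at most $-\frac12Z_2+CR^m(Z_1+B)$. The second integrand is bounded by
\[
C\big(hk|\nabla^2u|+q\big)\,k^{-1}\big(|\nabla^2u|+q/h\big),
\]
so its integral is $\lesssim Z_1+B$. In the third integral,
\[
|(k^{-1})_t|\le C|h_t|/h\le C\big(|\nabla u|+R|V|^2\big),
\]
so it is $\lesssim B$. Altogether,
\begin{equation}\label{X5}
\ddt X+\frac12Z_2\lesssim Z_1+B .
\end{equation}

Choose $\theta=cR^{-m}$, with $c$ small and $m$ large, and put $\widetilde Y=1+Y+\theta X$. Then $\widetilde Y$ lies between $(1+Y)/2$ and $2(1+Y)$. By \eqref{Y5}, \eqref{X5} and Young's inequality,
\[
\ddt\widetilde Y+cR^{-m}(Z_1+Z_2)\lesssim B.
\]
To estimate $B$, we use \eqref{lad} and \eqref{en5}:
\[
\|q\|^2+\int|\nabla V|^3\lesssim\|\nabla V\|^2\|\nabla^2V\|\lesssim\|\nabla V\|\,Y^{1/2}(Z_1+Z_2)^{1/2}.
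\]
As in \eqref{cubic}, we also have $\int h|\nabla u|^3\lesssim\|\nabla u\|\,Y^{1/2}(Z_1^{1/2}+\|q\|)$. One more application of Young's inequality gives
\begin{equation}\label{gron}
\ddt\widetilde Y\lesssim\big(1+\|\nabla V\|^2\big)\widetilde Y .
\end{equation}

\subsection{End of the proof}

By \eqref{gron} and \eqref{gradV},
\[
\sup_{[0,T]}\log(e+Y)\le CR^{N/2+m}.
\]
Inserting this into \eqref{Rlog}, we obtain
\[
R^{N-2}\le CR^{N/2+m}.
\]
The exponent $m$ depends only on $m_0$. If $N\ge N_0:=2m+5$, then $R$ is bounded independently of $T$, and so is $Y$. By \eqref{logphi}, $h$ stays in a compact subset of $(0,\infty)$. Hence $\|h-\hb\|_{H^2}+\|u\|_{H^1}$ is bounded on $[0,T^*)$. Lemma \ref{lem.loc} extends the solution beyond $T^*$, which is a contradiction. This proves Theorem \ref{thm3}. \qed

\end{document}
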